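\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\mbC}{\mathbb C}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\og}{\overline g}
\newcommand{\oh}{\overline h}
\newcommand{\op}{\overline p}
\newcommand{\tu}{\widetilde u}
\newcommand{\eps}{\varepsilon}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\DZ}{\mathrm{DZ}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\un}{{1\!\!1}}
\def\d{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
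\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The bihamiltonian DR/DZ equivalence up to genus one]{A short proof of the bihamiltonian DR/DZ equivalence up to genus one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buryak, Rossi, and Shadrin conjectured an explicit second Poisson bracket for the double ramification hierarchy of a homogeneous cohomological field theory. Brauer and Buryak confirmed this up to genus~$1$ by matching the bracket, coefficient by coefficient, with the one computed by Dubrovin and Zhang. We give a short proof of their theorem that needs neither these computations nor semisimplicity. Up to genus~$1$, the double ramification hierarchy is the image of the principal hierarchy under one explicit canonical transformation, and the image of the second bracket is read off from the variational derivative of a trace.
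\end{abstract}


\maketitle

\section{Introduction}

By the Kontsevich--Witten theorem~\cite{Wit91,Kon92}, the intersection numbers of psi classes on the moduli spaces $\oM_{g,n}$ of stable curves are governed by the Korteweg--de Vries hierarchy. Two constructions extend this hierarchy to a general \emph{cohomological field theory} (CohFT)~\cite{KM94}. The \emph{Dubrovin--Zhang (DZ) hierarchy}~\cite{DZ98,DZ01,BPS12} comes from the genus~$0$, or \emph{principal}, hierarchy by a change of variables that is not polynomial in the derivatives. For a homogeneous CohFT it inherits two Poisson brackets. The \emph{double ramification (DR) hierarchy}~\cite{Bur15} is polynomial by construction, but comes with only one bracket. A Miura transformation between the two was predicted in~\cite{Bur15,BDGR18}, and a formula for the second DR bracket was proposed in~\cite{BRS21}.

\medskip

Brauer and Buryak~\cite{BB21} showed that, up to genus~$1$, this formula defines a bihamiltonian structure and that the Miura transformation identifies it with the DZ one. Their proof takes the genus~$1$ coefficients of the second DZ bracket from~\cite{DZ98} and the genus~$1$ equivalence of the Hamiltonians and of the first brackets from~\cite{BDGR18}. It then compares two third order operators by a long tensor calculation.

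\begin{remark}
The preprint of~\cite{BB21} states the theorem for all homogeneous CohFTs, whereas the abstract of the journal version speaks of semisimple ones. We prove the general statement.
\end{remark}

The equivalence of the two hierarchies, without the second brackets, has since been established in all genera~\cite{BLS24,BSS25}. For semisimple CohFTs, Liu, Wang, and Zhang~\cite{LWZ21} proved that the second DZ bracket is polynomial, and Buryak and Rossi~\cite{BR24} deduced from these two theorems the conjecture of~\cite{BRS21} in the semisimple case. Carlet, Makris, and Shadrin~\cite{CMS26} derived from the latter result some non-semisimple cases, for partial CohFTs.

\medskip

None of the above theorems on the second brackets or on the equivalence is used here. We need only the genus~$0$ theory, the Dijkgraaf--Witten formula (whose short proof we recall), and the expression for the genus~$1$ DR cycle as a divisor. Let $M$ be the operator of multiplication by~$u_x$ in the Frobenius algebra at the point~$u$. We show that, modulo $\eps^4$, the canonical transformation generated by
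$$
-\frac{\eps^2}{24}\int\tr(M\log M)\,dx
$$
takes the principal hierarchy and its two brackets to the DR hierarchy and its two brackets. The point is that commuting matrices can be differentiated under a trace as if they were numbers (Lemma~\ref{lemma:trace}). After that, the second bracket is found in two lines, \eqref{eq:line1} and~\eqref{eq:line2}, and none of its coefficients is ever computed.

\medskip

The closest antecedent of this argument is the work of Liu and Zhang~\cite{LZ05}. They described infinitesimal deformations of a semisimple pencil, with canonical coordinates $y^i$, by subtracting the Hamiltonian vector fields of $\int\sum c_i(y^i)y^i_x\log y^i_x\,dx$ and $\int\sum y^ic_i(y^i)y^i_x\log y^i_x\,dx$ taken with respect to the two brackets. Our traces are coordinate-free versions of these functionals with constant~$c_i$. Canonical transformations that remove the dispersion appear in~\cite{Dub06} and~\cite{Bri12}. The direct passage from the principal hierarchy to the DR hierarchy is also the starting point of~\cite{BR24}, and the presentation of the second DR bracket as a Lie derivative of the first goes back to~\cite{BRS21}. What we add is the trace form, which makes semisimplicity unnecessary, and a term depending explicitly on~$x$, which produces exactly the formula of~\cite{BRS21}.

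\medskip

\noindent{\bf Notations and conventions.}
\begin{itemize}
\item Repeated upper and lower Greek indices are summed, and the index $\un$ stands for contraction with the unit. Cohomology has complex coefficients.
\item \emph{Up to genus $1$} means modulo $\eps^4$.
\end{itemize}

\section{Cohomological field theories}

Let $V$ be a vector space with a basis $e_1,\ldots,e_N$, a vector $e$, and a nondegenerate symmetric bilinear form $(\cdot,\cdot)$. Put $\eta_{\alpha\beta}:=(e_\alpha,e_\beta)$ and $(\eta^{\alpha\beta}):=(\eta_{\alpha\beta})^{-1}$. Let $\pi\colon\oM_{g,n+1}\to\oM_{g,n}$ be the forgetful map.

\begin{definition}[\cite{KM94}]
A \emph{CohFT} with unit $e$ is a family of $S_n$-equivariant linear maps $c_{g,n}\colon V^{\otimes n}\to H^{\mathrm{even}}(\oM_{g,n})$, $2g-2+n>0$, with the following properties. Pulling back by a gluing map, separating or not, inserts $\eta^{\alpha\beta}e_\alpha\otimes e_\beta$ at the branches of the node; pulling back by $\pi$ inserts $e$; and $c_{0,3}(a\otimes b\otimes e)=(a,b)$. The CohFT is \emph{homogeneous} if $V$ is graded, with $\deg e_\alpha=q_\alpha$ and $\deg e=0$, and for some $r\in V$ and $\delta\in\mbC$
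$$
\mathrm{Deg}\,c_{g,n}(\otimes_ie_{\alpha_i})+\pi_*c_{g,n+1}(\otimes_ie_{\alpha_i}\otimes r)=\Big(\sum_iq_{\alpha_i}+\delta(g-1)\Big)c_{g,n}(\otimes_ie_{\alpha_i}),
$$
where $\mathrm{Deg}$ multiplies $H^{2k}$ by $k$.
\end{definition}

We fix a homogeneous CohFT for the rest of the paper. Its \emph{potential} is $\cF=\sum_g\eps^{2g}\cF_g$, where
$$
\cF_g:=\sum_n\frac1{n!}\sum_{d_1,\ldots,d_n\ge0}t^{\alpha_1}_{d_1}\cdots t^{\alpha_n}_{d_n}\int_{\oM_{g,n}}c_{g,n}(\otimes_ie_{\alpha_i})\prod_i\psi_i^{d_i}.
$$
Setting $t^\beta_k=0$ for $k\ge1$ in $\cF_0$, $\cF_1$, and $\d\cF_0/\d t^\alpha_d$, we get formal functions $F$, $G$, and $h_{\alpha,d}$ of $t=t^\beta_0e_\beta$. Put also $h_{\alpha,-1}:=(e_\alpha,t)$. Using the metric, we regard gradients as vectors and Hessians as operators on $V$.

\medskip

Let $\Phi:=\Hess F$, and let $C(a)$ be the derivative of $\Phi$ along a vector $a$. We call the operators~$C(a)$ \emph{multiplications}. They are self-adjoint and satisfy
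\begin{equation}\label{eq:WDVV}
C(e)=1,\qquad C(a)b=C(b)a,\qquad C(C(a)b)=C(a)C(b),
\end{equation}
so they form a commutative algebra. The last identity is the WDVV equation. It remains true if $F$ is replaced by $\cF_0$, with the $t^\beta_k$, $k\ge1$, as parameters. The topological recursion relation and the string equation give
\begin{equation}\label{eq:TRR}
\Hess h_{\alpha,d}=C(\nabla h_{\alpha,d-1}),\qquad(e,\nabla h_{\alpha,d})=h_{\alpha,d-1},\qquad d\ge0.
\end{equation}
The operator $\mu:=\mathrm{diag}(\mu_\alpha)$, $\mu_\alpha:=q_\alpha-\frac\delta2$, is skew-adjoint. Let $E:=r+\sum_\alpha(1-q_\alpha)t^\alpha_0e_\alpha$ be the Euler field, $U:=C(E)$, and $A:=U|_{t=0}$. Differentiating twice the homogeneity equation $(E,\nabla F)=(3-\delta)F+\frac12(At,t)$ gives
\begin{equation}\label{eq:U}
U=\Phi+[\Phi,\mu]+A.
\end{equation}

\section{The Dubrovin--Zhang and the double ramification hierarchies}

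\subsection{Differential polynomials and Poisson operators}

We use the formalism of~\cite{BRS21}, written without indices.

\begin{itemize}
\item The ring of \emph{differential polynomials} is $\cA:=\mbC[[u^\alpha_0]][u^\alpha_1,u^\alpha_2,\ldots]$, with the derivation $\d_xu^\alpha_n=u^\alpha_{n+1}$. We write $p_x:=\d_xp$ and $u:=u^\alpha_0e_\alpha$, and we adjoin $\eps$ when needed. The grading is $\deg u^\alpha_n=n$, $\deg\eps=-1$. A \emph{local functional} $\op=\int p\,dx$ is a class in $\cA/(\mbC+\d_x\cA)$.

\smallskip

\item For a vector $f\in V\otimes\cA$ put $D_f:=\sum_n(\d_x^nf^\alpha)\frac{\d}{\d u^\alpha_n}$; this derivation commutes with $\d_x$. The \emph{linearization} of $f$ is the matrix differential operator $L(f)$ defined by $L(f)a=D_af$. A dagger denotes the formal adjoint for the pairing $\int(a,b)\,dx$.

\smallskip

\item The \emph{gradient} $\nabla\op:=\eta^{\alpha\beta}\frac{\delta\op}{\delta u^\beta}e_\alpha$ is characterized by $\int D_ap\,dx=\int(\nabla\op,a)\,dx$ for a test vector function $a$. The operator $L(\nabla\op)$ is self-adjoint.

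\smallskip

\item A matrix differential operator $K$ defines the bracket $\{p,\oh\}_K:=D_{K\nabla\oh}\,p$, which descends to local functionals. The usual matrix with two upper indices is $K^{\alpha\beta}=K^\alpha_\nu\eta^{\nu\beta}$. We call $K$ \emph{Poisson} if this is a Lie bracket on local functionals. Two Poisson operators are \emph{compatible} if all their linear combinations are Poisson.

\smallskip

\item A \emph{Miura transformation} is a polynomial change of variables $\tu=u+O(\eps)$ of degree~$0$. It takes $K$ to $L(\tu)\circ K\circ L(\tu)^\dagger$, expressed through $\tu$.
\end{itemize}

The functions of Section~2 will be evaluated at $t=u$, or at whichever variable is in use. Put
$$
M:=C(u_x)=\Phi_x.
$$
By~\eqref{eq:TRR},
\begin{equation}\label{eq:flow}
\d_x\nabla h_{\alpha,d}=M\nabla h_{\alpha,d-1},\qquad d\ge0.
\end{equation}
We say that operators $K_1,K_2$ and functionals $\op_{\alpha,d}$ satisfy the \emph{bihamiltonian recursion} if
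\begin{equation}\label{eq:recursion}
K_2\nabla\op_{\alpha,d}=\left(d+\tfrac32+\mu_\alpha\right)K_1\nabla\op_{\alpha,d+1}+A^\beta_\alpha K_1\nabla\op_{\beta,d},\qquad d\ge-1.
\end{equation}

\subsection{The double ramification hierarchy}

Let $\lambda_g$ be the top Chern class of the Hodge bundle and $\DR_g$ the double ramification cycle. The product $\lambda_g\DR_g$ is a polynomial of degree $2g$ in the multiplicities of the marked points. Numbering these points from $0$ to $n$, put for $d\ge0$
$$
g_{\alpha,d}:=\sum_{g,n}\frac{\eps^{2g}}{n!}\int_{\oM_{g,n+1}}\lambda_g\DR_g\Big(-\sum k_i,k_1,\ldots,k_n\Big)\psi_0^d\,c_{g,n+1}(e_\alpha\otimes u^{\otimes n}),
$$
where $k_i$ acts as $\d_x$ on the $i$-th factor $u$. Put also $g_{\alpha,-1}:=(e_\alpha,u)$. The \emph{DR hierarchy}~\cite{Bur15} has the Hamiltonians $\og_{\alpha,d}$ and the Poisson operator $K_1^\DR:=\d_x$. Since multiples of $\sum k_i$ give total derivatives, the functional
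$$
\og:=\int\sum_{g,n}\frac{\eps^{2g}}{n!}\bigg(\int_{\oM_{g,n}}\lambda_g\DR_g(k_1,\ldots,k_n)\,c_{g,n}(u^{\otimes n})\bigg)dx
$$
is well defined, and $\delta\og/\delta u^\alpha=g_{\alpha,0}$. Write $H:=L(\nabla\og)=\sum_iH_i\d_x^i$ and $H':=\sum_iiH_i\d_x^{i-1}$.

\begin{conjecture}[\cite{BRS21}]\label{conj:DR}
The operator
\begin{equation}\label{eq:K2}
K_2^\DR:=\d_x\circ H\circ\left(\tfrac12+\mu\right)+\left(\tfrac12-\mu\right)\circ H\circ\d_x+A\d_x+\d_x\circ H'\circ\d_x
\end{equation}
and $K_1^\DR$ form a compatible Poisson pair, which satisfies~\eqref{eq:recursion} with the functionals $\og_{\alpha,d}$.
\end{conjecture}

This is the formula of~\cite{BRS21,BB21} with the second index lowered, which changes the sign of $\mu$ in the first term.

\subsection{The Dubrovin--Zhang hierarchy}

On power series in the $t^\alpha_d$ we let $\d_x$ act as $\d/\d t^\un_0$. Put $w^\tp:=\eta^{\alpha\beta}\frac{\d^2\cF}{\d t^\beta_0\d t^\un_0}e_\alpha$.

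\begin{conjecture}[\cite{DZ01}]\label{conj:DZ}
In the variables $w^\alpha$ there exist the following objects, all polynomial.
\begin{enumerate}[(1)]
\item Functions $\Omega_{\alpha,i;\beta,j}$ of degree $0$ that become $\frac{\d^2\cF}{\d t^\alpha_i\d t^\beta_j}$ at $w=w^\tp$.
\item A Poisson operator $K_1^\DZ$ such that the functionals $\oh_{\beta,j}:=\int\Omega_{\un,0;\beta,j+1}dx$, $j\ge-1$, satisfy $K_1^\DZ\nabla\oh_{\beta,-1}=0$ and $(e_\alpha,K_1^\DZ\nabla\oh_{\beta,j})=\d_x\Omega_{\alpha,0;\beta,j}$ for $j\ge0$.
\item A Poisson operator $K_2^\DZ$ such that $K_1^\DZ$, $K_2^\DZ$, and $\oh_{\alpha,d}$ satisfy~\eqref{eq:recursion}.
\end{enumerate}
\end{conjecture}

These Hamiltonians and operators make up the \emph{DZ hierarchy} and its bihamiltonian structure.

\subsection{The DR/DZ equivalence conjecture}

On the DR side one introduces the \emph{normal coordinates} by
\begin{equation}\label{eq:normalDR}
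(\tu,e_\alpha):=\frac{\delta\og_{\alpha,0}}{\delta u^\un}.
\end{equation}
On the DZ side, let $\cP$ be the differential polynomial of degree $-2$ for which $\cF+\cP(w^\tp)$ has no monomials $\eps^{2g}\prod t^{\alpha_i}_{d_i}$ with $\sum d_i\le2g-2$ \cite[Proposition~7.2]{BDGR18}. Thus $\cP=-\eps^2G(w)+O(\eps^4)$. Put
\begin{equation}\label{eq:normalDZ}
(\tu,e_\alpha):=(w,e_\alpha)+\d_x\{\cP,\oh_{\alpha,0}\}_{K_1^\DZ}.
\end{equation}

\begin{conjecture}[\cite{BDGR18,BRS21}]\label{conj:equivalence}
The Miura transformations~\eqref{eq:normalDR} and~\eqref{eq:normalDZ} take the data $(\og_{\alpha,d},K_1^\DR,K_2^\DR)$ and $(\oh_{\alpha,d},K_1^\DZ,K_2^\DZ)$ to the same data in the variables $\tu$.
\end{conjecture}

\begin{theorem}\label{theorem:main}
For every homogeneous CohFT, Conjectures~\ref{conj:DR}, \ref{conj:DZ}, and~\ref{conj:equivalence} hold up to genus~$1$.
\end{theorem}

The assertion about Conjectures~\ref{conj:DR} and~\ref{conj:equivalence} is the main theorem of~\cite{BB21}. The assertion about Conjecture~\ref{conj:DZ} is quoted there from~\cite{DZ98}; here it will be a by-product.

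\section{Extending the ring of differential polynomials by functions of $M$}

From now on we work modulo $\eps^4$. Let $\cB\supset\cA$ be the ring of polynomials in the $u^\alpha_n$, $n\ge2$, whose coefficients are power series in the components of $u$ and $u_x-e$. Since $M=1+C(u_x-e)$, every power series in $M-1$ is a multiplication with entries in $\cB$. In particular, $M^{-1}$ and $\log M$ are defined. We will also use the ring $\cB[x]$, where $\d_xx=1$. The definitions of Section~3.1 apply to both rings.

\medskip

For $p\in\cB$ we have
\begin{equation}\label{eq:integration}
p_x\in\cA\quad\Longrightarrow\quad p\in\cA.
\end{equation}
Indeed, $\frac{\d p}{\d u^\alpha_n}=\frac{\d p_x}{\d u^\alpha_{n+1}}-\d_x\frac{\d p}{\d u^\alpha_{n+1}}$, so all partial derivatives of $p$ lie in $\cA$, by descending induction on $n$. Consequently, polynomial functionals that are equal over $\cB$ are equal over $\cA$.

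\medskip

A change of variables $u=v+\eps^2f$, with $f\in V\otimes\cB$, acts on functions and on operators by
\begin{equation}\label{eq:change}
p\mapsto p-\eps^2D_fp,\qquad K\mapsto K+\eps^2\cL_fK,\qquad\cL_fK:=L(f)\circ K+K\circ L(f)^\dagger-D_f(K),
\end{equation}
where $D_f$ is applied to the coefficients of $K$. Like any change of variables, it preserves the Poisson property, compatibility, and~\eqref{eq:recursion}. In a term containing $\eps^2$ there is no need to distinguish $u$ from $v$.

\medskip

The \emph{principal hierarchy} consists of the flows $\d_{\alpha,d}:=D_{\d_x\nabla h_{\alpha,d}}$ in variables $v^\alpha$. Note that $\d_{\un,0}=\d_x$ on $\cB$. We use the following classical facts, none of which requires semisimplicity.
\begin{enumerate}[(a)]
\item (Dubrovin~\cite{Dub96}; see also~\cite[Proposition~2.1]{BRS21}.) The operators $\d_x$ and
$$
Q:=U\d_x+M\left(\tfrac12+\mu\right)
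$$
form a compatible Poisson pair, which satisfies~\eqref{eq:recursion} with the functionals $\int h_{\alpha,d}\,dx$.
\item (Dijkgraaf--Witten~\cite{DW90}.) The series $v^\tp:=w^\tp|_{\eps=0}$ solves the principal hierarchy. Each second derivative of $\cF_0$ is recovered from its restriction $\Omega^{[0]}_{\alpha,i;\beta,j}(t)$ to $t^\nu_k=0$, $k\ge1$, by substituting $t=v^\tp$.
\item (Dijkgraaf--Witten~\cite{DW90}.) We have $\cF_1=F_1(v^\tp)$, where $F_1:=\frac1{24}\log\det M+G\in\cB$.
\end{enumerate}

\begin{remark}
Here is the standard proof of~(c). Put $a=\nabla h_{\alpha,d}$ and $X=\d_{\alpha,d+1}-a^\nu\d_{\nu,0}$. By~\eqref{eq:flow}, $Xv=0$ and $Xv_x=Ma_x$. Hence $XM=MC(a_x)$ and $XF_1=\frac1{24}\tr C(a_x)=\frac1{24}\d_{\alpha,d}\tr\Phi$. At $v=v^\tp$ this is the genus~$1$ topological recursion relation, which determines $\cF_1$ from its restriction to $t^\nu_k=0$, $k\ge1$. On that locus $v^\tp=t$ and $M=1$, so $F_1$ restricts to $G$, as it should.
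\end{remark}

The first two lemmas below are well known (for the first, cf.~\cite{BPS12}).

\begin{lemma}\label{lemma:DZ}
If coefficients in $\cB$ are allowed, the objects of Conjecture~\ref{conj:DZ} exist and are unique. The data $(\oh_{\alpha,d},K_1^\DZ,K_2^\DZ)$ are obtained from $(\int h_{\alpha,d}(v)dx,\d_x,Q)$ by the change of variables
\begin{equation}\label{eq:w}
(w,e_\alpha)=(v,e_\alpha)+\eps^2\d_x\d_{\alpha,0}F_1.
\end{equation}
\end{lemma}

\begin{proof}
By (b) and (c), the change~\eqref{eq:w} takes $v^\tp$ to $w^\tp$, and
$$
\Omega_{\alpha,i;\beta,j}:=\Omega^{[0]}_{\alpha,i;\beta,j}(v)+\eps^2\d_{\alpha,i}\d_{\beta,j}F_1
$$
is a function of degree $0$ with the property~(1). By~\eqref{eq:TRR}, $\oh_{\beta,j}=\int h_{\beta,j}(v)dx$. Moreover, $\d_x\Omega_{\alpha,0;\beta,j}=\d_{\beta,j}(w,e_\alpha)$. So (2) and (3) follow from~(a).

The functions $\Omega$ are unique because $\d_x^nv^\tp=\delta_{n,1}e+t^\alpha_ne_\alpha+O(t^2)$, which makes the substitution injective. For the operators, note that the difference of two candidates annihilates all $\nabla\oh_{\alpha,d}$. Its term of lowest order in $\eps$, say $R=\sum_{j\le m}R_j\d_x^j$, then annihilates the invertible matrix $S$ with the columns $\sum_{d\ge-1}z^{d+1}\nabla h_{\alpha,d}$. By~\eqref{eq:flow}, $S_x=zMS$, so the coefficient of $z^m$ in $(RS)S^{-1}$ is $R_mM^m$. Hence $R_m=0$, and by induction $R=0$.
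\end{proof}

\begin{lemma}\label{lemma:pencil}
If $a$ is the gradient of a functional with density in $\cB[x]$, then $\cL_{a_x}\d_x=0$ and $\cL_{a_x}Q=-\cL_{Qa}\d_x$.
\end{lemma}

\begin{proof}
The Jacobi identity for a Poisson operator $P$ can be written as
$$
\cL_{Pa}P=P\circ\left(L(a)-L(a)^\dagger\right)\circ P\quad\text{for all vectors }a
$$
(cf.~\cite[Section~7.1]{Olv93}). The difference of the two sides is linear in $a,a_x,a_{xx},\ldots$, with coefficients depending only on $P$, so the identity also holds over $\cB[x]$. For a gradient it says that $\cL_{Pa}P=0$. Apply this to $P=\d_x$, $Q$, and $Q+\d_x$.
\end{proof}

We come to the key lemma. Define a vector $\gamma\in V\otimes\cA$ by
$$
(\gamma,a):=\tr\left(C(a)M_x\right).
$$

\begin{lemma}\label{lemma:trace}
Let $\phi(s,y,m)\in\mbC[[m-1]][s,y]$ satisfy $\phi_y=\phi_{sm}+m\phi_{ym}$. Then
$$
\nabla\int\tr\phi(x,U,M)\,dx=-\phi_{mm}(x,U,M)\,\gamma.
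$$
In particular, taking $\phi=-\frac12m^2$, $\phi=-m\log m$, and $\phi=\frac12sm^2-ym\log m$, we see that
$$
\gamma,\qquad\xi:=M^{-1}\gamma,\qquad\zeta:=U\xi-x\gamma
$$
are gradients.
\end{lemma}

\begin{proof}
Let $B$ be a multiplication and $\chi\in\mbC[[m-1]][s,y]$. All functions are evaluated at $(x,U,M)$. Since $B$, $U$, $M$ commute and the trace is cyclic, for $D=D_a$ and for $D=\d_x$ we have the chain rule
$$
\tr(B\,D\chi)=\tr\big(B(\chi_s\,Dx+\chi_y\,DU+\chi_m\,DM)\big).
$$
Here $DU$ may be replaced by $D\Phi$. Indeed, by~\eqref{eq:U} the difference is $[D\Phi,\mu]$, and this contributes nothing because $D\Phi$, being $C(a)$ or $M$, commutes with $B\chi_y$. Now use the chain rule for $D_a$, integrate by parts, and use it again for $\d_x$:
\begin{align*}
\int D_a\tr\phi\,dx&=\int\tr\big(\phi_yC(a)+\phi_m\d_x(C(a))\big)dx=\int\tr\big(C(a)(\phi_y-\d_x\phi_m)\big)dx\\
&=\int\tr\big(C(a)(\phi_y-\phi_{sm}-\phi_{ym}M-\phi_{mm}M_x)\big)dx=-\int\tr\big(C(a)\phi_{mm}M_x\big)dx.
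\end{align*}
By~\eqref{eq:WDVV}, $C(a)\phi_{mm}=C(\phi_{mm}a)$, so the last trace is $(\gamma,\phi_{mm}a)=(\phi_{mm}\gamma,a)$.
\end{proof}

\section{Proof of Theorem~\ref{theorem:main}}

Relate the variables $u$ of the DR hierarchy to the variables $v$ of the principal hierarchy by
\begin{equation}\label{eq:u}
u=v+\frac{\eps^2}{24}\xi_x.
\end{equation}
In Steps~1 and~2 we show that this change takes $(\int h_{\alpha,d}(v)dx,\d_x,Q)$ to $(\og_{\alpha,d},K_1^\DR,K_2^\DR)$. In Step~3 we compare it with~\eqref{eq:w}.

\medskip

\noindent{\it\underline{Step 1}: the Hamiltonians.} For $|I|\ge2$ let $\Delta_I$ be the boundary divisor of $\oM_{1,n}$ whose genus~$0$ component carries exactly the points of $I$. Hain's formula~\cite{Hai13,MW13} in genus~$1$, together with the standard relations $\psi_i=\lambda_1+\sum_{I\ni i}\Delta_I$ and $\lambda_1^2=0$, gives
$$
\lambda_1\DR_1(k_1,\ldots,k_n)=\frac{\lambda_1}2\bigg(\sum_ik_i^2\psi_i-\sum_I\Big(\sum_{i\in I}k_i\Big)^2\Delta_I\bigg)=-\lambda_1\sum_{i<j}k_ik_j\sum_{I\ni i,j}\Delta_I.
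$$
Substitute this into the definition of $\og$. The points $i,j$ carry $u_x$, the other points carry $u$, and the sum over $i<j$ leaves a factor $\frac12$. The genus~$0$ component contributes the vector $C(u_x)u_x$. The genus~$1$ component contributes the linear form $\frac1{24}\tr C(\cdot)$, because $24\lambda_1$ is the push-forward of $1$ under the nonseparating gluing map. So, as in~\cite[Lemma~8.1]{BDGR18}, the coefficient of $\eps^2$ in $\og$ is
\begin{equation}\label{eq:g1}
-\frac1{48}\int\tr C\big(C(u_x)u_x\big)dx=-\frac1{48}\int\tr M^2\,dx.
\end{equation}
By Lemma~\ref{lemma:trace}, $\nabla\og=\nabla F+\frac{\eps^2}{24}\gamma$, and therefore
\begin{equation}\label{eq:H}
H=\Phi+\frac{\eps^2}{24}L(\gamma).
\end{equation}

In $\og_{\alpha,d}$, $d\ge0$, there is one more point, carrying $\psi^de_\alpha$. Its multiplicity $-\sum k_i$ contributes only total derivatives and can be set to zero. This point lies on one component or on the other. By the Leibniz rule, its effect on the left-hand side of~\eqref{eq:g1} is to replace $F$ by $\cF_0$ and to apply $\d/\d t^\alpha_d$ at $t^\nu_k=\delta_{k,0}u^\nu$, keeping $u_x$ fixed. Since $\cF_0$ satisfies the WDVV equation, we may differentiate the right-hand side instead. The derivative of $M$ is $\d_x\Hess h_{\alpha,d}$, so
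\begin{equation}\label{eq:gad}
\og_{\alpha,d}=\int\Big(h_{\alpha,d}-\frac{\eps^2}{24}\tr\left(M\,\d_x\Hess h_{\alpha,d}\right)\Big)dx=\int\Big(h_{\alpha,d}+\frac{\eps^2}{24}(\gamma,\nabla h_{\alpha,d-1})\Big)dx,
\end{equation}
where we integrated by parts and used~\eqref{eq:TRR}. On the other hand, by~\eqref{eq:change} and~\eqref{eq:flow},
$$
\int h_{\alpha,d}(v)dx=\int\Big(h_{\alpha,d}(u)-\frac{\eps^2}{24}(\xi_x,\nabla h_{\alpha,d})\Big)dx=\int\Big(h_{\alpha,d}(u)+\frac{\eps^2}{24}(M\xi,\nabla h_{\alpha,d-1})\Big)dx.
$$
As $M\xi=\gamma$, we get $\int h_{\alpha,d}(v)dx=\og_{\alpha,d}$. For $d=-1$ this holds because $u-v$ is a total derivative.

\medskip

\noindent{\it\underline{Step 2}: the brackets.} Since $\xi$ is a gradient, the change~\eqref{eq:u} preserves $\d_x$ by Lemma~\ref{lemma:pencil}. For the second bracket, introduce the operator
$$
J:=x\d_x+\tfrac12+\mu=\d_x\circ x-\tfrac12+\mu,\qquad J^\dagger=-J.
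$$
Because $H'=H\circ x-x\circ H$, the definition~\eqref{eq:K2} reads
\begin{equation}\label{eq:K2J}
K_2^\DR=\d_x\circ H\circ J-J\circ H\circ\d_x+A\d_x.
\end{equation}
At $\eps=0$ we have $H=\Phi$ and $H'=0$, so $K_2^\DR|_{\eps=0}=Q$ by~\eqref{eq:K2} and~\eqref{eq:U}. The derivative $U_x=M+[M,\mu]$ of~\eqref{eq:U} also gives $Q=\d_x\circ U+(\mu-\frac12)M$. Hence
\begin{equation}\label{eq:line1}
Q\xi=\d_x(\zeta+x\gamma)+\left(\mu-\tfrac12\right)\gamma=\zeta_x+J\gamma.
\end{equation}
We have $L(J\gamma)=J\circ L(\gamma)$, and $L(\gamma)$ is self-adjoint because $\gamma$ is a gradient. Applying Lemma~\ref{lemma:pencil} to the gradients $\xi$ and $\zeta$, we obtain
\begin{equation}\label{eq:line2}
\cL_{\xi_x}Q=-\cL_{Q\xi}\d_x=-\cL_{J\gamma}\d_x=\d_x\circ L(\gamma)\circ J-J\circ L(\gamma)\circ\d_x.
\end{equation}
By~\eqref{eq:H} and~\eqref{eq:K2J}, this means that $Q+\frac{\eps^2}{24}\cL_{\xi_x}Q=K_2^\DR$. So~\eqref{eq:u} takes $Q$ to $K_2^\DR$. Conjecture~\ref{conj:DR} is now the statement~(a) written in the variables $u$.

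\medskip

\noindent{\it\underline{Step 3}: the Miura transformation.} Define a vector $\tau$ by $(\tau,a):=\tr C(a)$. By~\eqref{eq:flow} and~\eqref{eq:WDVV}, $\d_{\alpha,0}v=Me_\alpha$ and $\d_{\alpha,0}\Phi=C(e_\alpha)M$. Therefore
$$
\d_{\alpha,0}\log\det M=\tr\big(M^{-1}\d_x(C(e_\alpha)M)\big)=(\tau_x+\xi,e_\alpha),\qquad\d_{\alpha,0}G=(M\nabla G,e_\alpha).
$$
When we subtract~\eqref{eq:u} from~\eqref{eq:w}, the nonpolynomial term $\xi_x$ cancels:
\begin{equation}\label{eq:Miura}
w=u+\frac{\eps^2}{24}\tau_{xx}+\eps^2\d_x(M\nabla G).
\end{equation}
By Lemma~\ref{lemma:DZ} and Steps~1 and~2, this Miura transformation takes $(\og_{\alpha,d},K_1^\DR,K_2^\DR)$ to $(\oh_{\alpha,d},K_1^\DZ,K_2^\DZ)$. In particular, the DZ operators and flows are polynomial. Then so is $\d_x^2\Omega_{\alpha,i;\beta,j}=\d_{\alpha,i}\d_{\beta,j}(w,e)$, and by~\eqref{eq:integration} so is $\Omega_{\alpha,i;\beta,j}$. This gives Conjecture~\ref{conj:DZ}.

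It remains to recognize~\eqref{eq:Miura} as the transformation in Conjecture~\ref{conj:equivalence}. Since $\cP=-\eps^2G$, formula~\eqref{eq:normalDZ} reads
$$
\tu=w-\eps^2\d_x(M\nabla G).
$$
By~\eqref{eq:gad}, $\og_{\alpha,0}=\int\big(h_{\alpha,0}+\frac{\eps^2}{24}\tr(C(e_\alpha)M_x)\big)dx$. Vary $u$ by $\sigma e$, where $\sigma$ is a scalar test function. Then $h_{\alpha,0}$ changes by $\sigma(u,e_\alpha)$. As $C(e)=1$, the operator $C(e_\alpha)$ does not change, while $M_x=\Phi_{xx}$ changes by $\sigma_{xx}$. So formula~\eqref{eq:normalDR} reads
$$
\tu=u+\frac{\eps^2}{24}\tau_{xx}.
$$
Equating the two expressions for $\tu$ gives exactly~\eqref{eq:Miura}. This proves Conjecture~\ref{conj:equivalence} up to genus~$1$, and with it the theorem. \qed

\begin{thebibliography}{BDGR18}

\bibitem[BLS24]{BLS24} X.~Blot, D.~Lewa\'nski, S.~Shadrin. {\it On the strong DR/DZ equivalence conjecture}. arXiv:2405.12334.

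\bibitem[BSS25]{BSS25} X.~Blot, A.~Sauvaget, S.~Shadrin. {\it The master relation for polynomiality and equivalences of integrable systems}. Bull. Lond. Math. Soc. 57 (2025).

\bibitem[BB21]{BB21} O.~Brauer, A.~Buryak. {\it The bihamiltonian structures of the DR/DZ hierarchies at the approximation up to genus one}. arXiv:2107.06076. Journal version: Funktsional. Anal. i Prilozhen. 55 (2021), no.~4, 22--39.

\bibitem[Bri12]{Bri12} A.~Brini. {\it The local Gromov--Witten theory of $\mathbb{CP}^1$ and integrable hierarchies}. Comm. Math. Phys. 313 (2012); arXiv:1002.0582.

\bibitem[Bur15]{Bur15} A.~Buryak. {\it Double ramification cycles and integrable hierarchies}. Comm. Math. Phys. 336 (2015), 1085--1107.

\bibitem[BDGR18]{BDGR18} A.~Buryak, B.~Dubrovin, J.~Gu\'er\'e, P.~Rossi. {\it Tau-structure for the double ramification hierarchies}. Comm. Math. Phys. 363 (2018), 191--260.

\bibitem[BPS12]{BPS12} A.~Buryak, H.~Posthuma, S.~Shadrin. {\it A polynomial bracket for the Dubrovin--Zhang hierarchies}. J. Differential Geom. 92 (2012), 153--185.

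\bibitem[BR24]{BR24} A.~Buryak, P.~Rossi. {\it Bihamiltonian structure of the DR hierarchy in the semisimple case}. arXiv:2408.12397.

\bibitem[BRS21]{BRS21} A.~Buryak, P.~Rossi, S.~Shadrin. {\it Towards a bihamiltonian structure for the double ramification hierarchy}. Lett. Math. Phys. 111 (2021), article~13.

\bibitem[CMS26]{CMS26} G.~Carlet, D.~Makris, S.~Shadrin. {\it Lifts of partial cohomological field theories and examples of bi-Hamiltonian structures in the non-semisimple case}. arXiv:2607.22084.

\bibitem[DW90]{DW90} R.~Dijkgraaf, E.~Witten. {\it Mean field theory, topological field theory, and multi-matrix models}. Nuclear Phys. B 342 (1990), 486--522.

\bibitem[Dub96]{Dub96} B.~Dubrovin. {\it Geometry of 2D topological field theories}. Lecture Notes in Math. 1620, Springer, 1996, 120--348.

\bibitem[Dub06]{Dub06} B.~Dubrovin. {\it On Hamiltonian perturbations of hyperbolic systems of conservation laws, II: universality of critical behaviour}. Comm. Math. Phys. 267 (2006), 117--139.

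\bibitem[DZ98]{DZ98} B.~Dubrovin, Y.~Zhang. {\it Bihamiltonian hierarchies in 2D topological field theory at one-loop approximation}. Comm. Math. Phys. 198 (1998), 311--361.

\bibitem[DZ01]{DZ01} B.~Dubrovin, Y.~Zhang. {\it Normal forms of hierarchies of integrable PDEs, Frobenius manifolds and Gromov--Witten invariants}. arXiv:math/0108160.

\bibitem[Hai13]{Hai13} R.~Hain. {\it Normal functions and the geometry of moduli spaces of curves}. Handbook of Moduli, Vol.~I, International Press, 2013, 527--578.

\bibitem[Kon92]{Kon92} M.~Kontsevich. {\it Intersection theory on the moduli space of curves and the matrix Airy function}. Comm. Math. Phys. 147 (1992), 1--23.

\bibitem[KM94]{KM94} M.~Kontsevich, Yu.~Manin. {\it Gromov--Witten classes, quantum cohomology, and enumerative geometry}. Comm. Math. Phys. 164 (1994), 525--562.

\bibitem[LWZ21]{LWZ21} S.-Q.~Liu, Z.~Wang, Y.~Zhang. {\it Linearization of Virasoro symmetries associated with semisimple Frobenius manifolds}. arXiv:2109.01846.

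\bibitem[LZ05]{LZ05} S.-Q.~Liu, Y.~Zhang. {\it Deformations of semisimple bihamiltonian structures of hydrodynamic type}. J. Geom. Phys. 54 (2005), 427--453.

\bibitem[MW13]{MW13} S.~Marcus, J.~Wise. {\it Stable maps to rational curves and the relative Jacobian}. arXiv:1310.5981.

\bibitem[Olv93]{Olv93} P.~J.~Olver. {\it Applications of Lie groups to differential equations}. Second edition, Springer, 1993.

\bibitem[Wit91]{Wit91} E.~Witten. {\it Two-dimensional gravity and intersection theory on moduli space}. Surveys in Differential Geometry 1 (1991), 243--310.

\end{thebibliography}

\end{document}
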